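\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Vp}{\mathrm{V.p.}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sN}{\mathscr N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp uniform stability]{Sharp uniform stability in the two-spectra inverse problem for Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lipschitz constant of the mapping that recovers the potential of a Dirac operator on $[0,1]$ from two spectra, on the set of data of size at most $r$ and separation at least $h$. For potentials in $L_p$ with $1<p\le\infty$ this constant is finite. We find its exact order in $h$ for every $r$, and the order of its logarithm in both parameters. Away from the endpoint where the two operators share a boundary condition, no separation is needed. For $p=1$ uniform stability fails, however well the eigenvalues are separated.
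\end{abstract}

\maketitle

\section{Introduction}

This paper asks for which classes of potentials, and with what constants, a Dirac operator on $[0,1]$ depends Lipschitz continuously on two of its spectra. The operators come from the AKNS expression
\[
 \ell_Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\frac{d}{dx}+Q(x),
 \qquad
 Q=\begin{pmatrix}q_3&q_1\\q_1&-q_3\end{pmatrix},
\]
with real integrable $q_1$ and $q_3$. We identify $Q$ with the complex function $q=q_1-\ri q_3$. Let $\sD_1(q)$ and $\sD_2(q)$ be the self-adjoint realisations of $\ell_Q$ with the boundary conditions $u_1(0)=u_1(1)=0$ and $u_1(0)=u_2(1)=0$, respectively. Their eigenvalues $\la_n$ and $\mu_n$ interlace and merge into one increasing sequence
\begin{equation}\label{eq:nu}
 \nu_{2n}=\la_n,\qquad \nu_{2n+1}=\mu_n,\qquad
 \nu_k=\frac{\pi k}2+\rho_k,\qquad \rho_k\to0\quad(|k|\to\infty).
\end{equation}

Albeverio, Hryniv, and Mykytyuk~\cite{AHM} solved the inverse problem for $q\in L_p$, $1\le p<\infty$: the admissible $\rho$ are exactly the real sequences of Fourier coefficients of $L_p$-functions for which $(\nu_k)$ increases strictly. Uniform stability was first obtained for Sturm--Liouville operators, by Savchuk and Shkalikov~\cite{SS} and by Hryniv~\cite{HSL}. For Dirac operators, Hryniv~\cite[Theorem~2.1]{H} proved that $\rho\mapsto q\in L_2$ is analytic and Lipschitz continuous on the set where $\|\rho\|_{\ell_2}\le r$ and $\nu_{k+1}-\nu_k\ge h$. That theorem, which is our starting point, does not quantify the Lipschitz constant. It is also remarked in~\cite{H}, without proof, that the approach should carry over to all $p\in[1,\infty)$.

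Later work has extended uniform stability to other operators, such as Dirac operators with delay~\cite{BD} and operators of higher order~\cite{Bo}. Lunyov and Malamud~\cite{LM} obtained Lipschitz estimates on balls of $L_p$ for the direct problem. Korotyaev and Zhang~\cite{KZ} showed that a range of spectral mappings for Zakharov--Shabat operators are real-analytic bijections. On the half-line, Bessonov and Gubkin~\cite{BG} proved an explicit two-sided estimate in weighted $L_1$-norms, with a weight depending on the $L_2$-norms of the potentials. To our knowledge, neither the size of the constant in Hryniv's theorem nor the range of $p$ for which that theorem holds has been determined.

We answer both questions. Uniform stability holds for $1<p\le\infty$ (Theorem~\ref{thm:main}) and fails for $p=1$ (Theorem~\ref{thm:one}). For $p>1$ the best constant has order
\[
 h^{-1-(N-1)(1-1/p)},
\]
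where $N$ is the largest number of eigenvalues that can collide within the ball of radius $r$; if no collision is possible, the constant is bounded. The blow-up takes place only at $x=0$: on every interval $(\eps,1)$ the separation hypothesis can be dropped (Theorem~\ref{thm:away}).

As in~\cite{AHM,H}, the potential is reconstructed through the Krein equation. The main new step is a bound on its solutions that does not involve $h$. The large norming constants produce a perturbation of finite rank, and we control it by a Nikolskii inequality for exponential sums~\cite{Er}, whose constant does not depend on the frequencies. The counterexample for $p=1$ rests on the Wiener--Pitt phenomenon~\cite{WP} and the resulting lack of norm-controlled inversion; see Nikolski~\cite{Ni}. Counterexamples to $\ell_1$-estimates for the $SU(2)$ nonlinear Fourier transform were recently found in~\cite{AMO} by a different, number-theoretic construction.

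Section~\ref{sec:pre} contains the statements and the facts we quote. Section~\ref{sec:norm} estimates the norming constants. The upper and lower bounds of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:away} treats reconstruction from the endpoint $x=1$, and Section~\ref{sec:one} the case $p=1$. Two appendices deal with convolution equations and with Banach algebras.

\emph{Notations.} We write $p'$ for the exponent conjugate to $p$, $\|\cdot\|_p$ for the $L_p$-norm, $\delta$ for the unit mass at $0$, and $\hat g(\la)=\int g(t)\re^{2\ri\la t}\,dt$. Functions given on an interval are extended by zero unless they are declared periodic. A dot denotes differentiation in the spectral parameter, and $\Vp$ indicates symmetric summation or multiplication. The letters $c$ and $c_p$ stand for positive constants that may change from line to line, $c_p$ depending only on $p$.

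\section{Preliminaries and main results}\label{sec:pre}

\subsection{Spectral data}
For $1\le p\le\infty$, let $X_p$ be the space of sequences
\[
 \rho_k=\frac12\int_{-1}^1 f_\rho(t)\re^{\ri\pi kt}\,dt,\qquad k\in\bZ,
\]
where $f_\rho$ is $2$-periodic and belongs to $L_p(-1,1)$. The norm $\|\rho\|_{X_p}$ is the $L_p$-norm of $f_\rho$ with respect to $dt/2$; thus $X_2=\ell_2$. Shifts of the index are isometries of $X_p$, and restriction to the even or to the odd indices is a contraction.

Let $\sN_p$ be the set of real $\rho\in X_p$ for which the sequence $(\nu_k)$ of~\eqref{eq:nu} increases strictly. It is open and convex in the real part of $X_p$. By~\cite{AHM}, the mapping $q\mapsto\rho$ is a bijection of $L_1(0,1)$ onto $\sN_1$; we denote its inverse by $\rho\mapsto q_\rho$. For $h\in(0,\pi/2)$ and $r>0$, put
\begin{gather*}
 \sN_p(h,r)=\{\rho\in\sN_p:\ \|\rho\|_{X_p}\le r,\ \nu_{k+1}-\nu_k\ge h\text{ for all }k\},\\
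 \Lambda_p(h,r)=\sup\Bigl\{\frac{\|q_\rho-q_{\tilde\rho}\|_p}{\|\rho-\tilde\rho\|_{X_p}}:\
 \rho,\tilde\rho\in\sN_p(h,r),\ \rho\ne\tilde\rho\Bigr\}.
\end{gather*}
Hryniv's Lipschitz estimate says that $\Lambda_2(h,r)<\infty$.

For $p>1$, let $N_p(r)$ be the largest $N$ for which there is a real $\rho$ with $\|\rho\|_{X_p}\le r$ such that $(\nu_k)$ is non-decreasing and $\nu_1=\dots=\nu_N$. This number is finite, by the proof of the first estimate in Lemma~\ref{lem:prod}.

\subsection{Main results}
We set $\theta=p'/(p'+1)$, so that $\theta=p/(2p-1)$ for finite $p$.

\begin{theorem}\label{thm:main}
Let $1<p\le\infty$. The mapping $\sN_p\ni\rho\mapsto q_\rho\in L_p(0,1)$ is real analytic, and $\Lambda_p(h,r)$ is finite for all $h$ and $r$. Moreover, the following two-sided estimates hold for $0<h\le\pi/4$.
\begin{itemize}
\item[(i)] For every $r>0$, with $N=N_p(r)$ and with constants depending only on $p$ and $r$,
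\[
 \Lambda_p(h,r)\asymp
 \begin{cases}1,&N=1,\\ h^{-1-(N-1)/p'},&N\ge2.\end{cases}
\]
\item[(ii)] For $r\ge r_0(p)$, with constants depending only on $p$,
\[
 \log\Lambda_p(h,r)\asymp r^{\theta}\log(1/h).
\]
\end{itemize}
\end{theorem}

In the setting of~\cite{H} the exponent can be written down explicitly.

\begin{corollary}\label{cor:two}
Let $N$ be the largest integer with $\pi^2N(N^2-1)\le48r^2$. As $h\to0$, the constant $\Lambda_2(h,r)$ stays bounded if $N=1$ and has exact order $h^{-(N+1)/2}$ if $N\ge2$.
\end{corollary}

Thus the order is $1$ for $r<\pi/\sqrt8$, then $h^{-3/2}$ for $\pi/\sqrt8\le r<\pi/\sqrt2$, then $h^{-2}$, and so on. The next theorem locates the instability.

\begin{theorem}\label{thm:away}
Let $1<p\le\infty$, $r>0$, and $\eps\in(0,1)$. There is $c=c(p,r,\eps)$ such that
\[
 \|q_\rho-q_{\tilde\rho}\|_{L_p(\eps,1)}\le c\,\|\rho-\tilde\rho\|_{X_p}
\]
for all $\rho,\tilde\rho\in\sN_p$ of norm at most $r$.
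\end{theorem}

Finally, the range of $p$ in Theorem~\ref{thm:main} cannot be enlarged.

\begin{theorem}\label{thm:one}
Let $h\in(0,\pi/2)$. If $r\ge\pi/4$, then $\|q_\rho\|_1$ is unbounded on $\sN_1(h,r)$; in particular, $\rho\mapsto q_\rho$ is not uniformly continuous there. If $r\le1/4$, then $\Lambda_1(h,r)$ is bounded by an absolute constant.
\end{theorem}

For $r<\pi/4$ the gaps are automatically at least $\pi/2-2r$. So in $L_1$ the separation hypothesis is of no help at any radius where it is needed. We have not been able to decide whether $\Lambda_1(h,r)$ is finite for $1/4<r<\pi/4$.

\subsection{Reconstruction via the Krein equation}
Let $\mathbf s=(s_1,s_2)^{\mathrm t}$ solve $\ell_Q\mathbf s=z\mathbf s$ with $\mathbf s(0,z)=(0,1)^{\mathrm t}$, and put $S(z)=s_1(1,z)$ and $C(z)=s_2(1,z)$. For real $\la$, the function $E=s_2-\ri s_1$ satisfies
\begin{equation}\label{eq:E}
 E'=-\ri\la E+q\overline E,\qquad E(0,\la)=1.
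\end{equation}
The norming constants are $\al_n=\|E(\cdot,\la_n)\|_2^{-2}$; they tend to $1$ as $|n|\to\infty$. We use the following results of~\cite{AHM} (see also~\cite[Section~2]{H}), with the matrix Krein equation written in diagonal form.

\begin{proposition}\label{pro:known}
Let $\rho\in\sN_1$ and $q=q_\rho$. Then $\al_n^{-1}=\dot S(\la_n)C(\la_n)$ and
\begin{equation}\label{eq:prod}
 \frac{S(z)}{\sin z}=\Vp\prod_{k\text{ even}}\Bigl(1+\frac{\rho_k}{\pi k/2-z}\Bigr),\quad
 \frac{C(z)}{\cos z}=\Vp\prod_{k\text{ odd}}\Bigl(1+\frac{\rho_k}{\pi k/2-z}\Bigr).
\end{equation}
On $(-1,1)$, the distribution
\begin{equation}\label{eq:H}
 H(t)=\sum_{n\in\bZ}\bigl(\al_n\re^{-2\ri\la_nt}-\re^{-2\pi\ri nt}\bigr)
\end{equation}
is an integrable function. For $0<x\le1$ there is a measure $P_x=\delta+\Gamma_x$, with $\Gamma_x\in L_1(0,x)$, such that $E(x,\la)=\int\re^{\ri\la(2t-x)}\,dP_x(t)$ and
\begin{equation}\label{eq:krein}
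 \Gamma_x+H*P_x=0\quad\text{on }(0,x).
\end{equation}
Moreover, $q(x)=-(H*P_x)(x)$ for almost every $x$.
\end{proposition}

Let $T_x$ be the operator of convolution with $H$ on $(0,x)$. For $g\in L_2(0,1)$,
\begin{equation}\label{eq:form}
 \langle(I+T_1)g,g\rangle=\sum_n\al_n|\hat g(\la_n)|^2
 =\frac1\pi\int_\bR\frac{|\hat g(\la)|^2}{S(\la)^2+C(\la)^2}\,d\la .
\end{equation}
The first equality follows from~\eqref{eq:H}. The second is the Parseval formula~\cite[Theorem~22]{dB} in the de~Branges space of $C-\ri S$, which as a set is the Paley--Wiener space of type $1$ and does not contain $S$. Consequently,
\begin{equation}\label{eq:M}
 I+T_x\ge M^{-2}\quad\text{in }L_2(0,x),\qquad M:=\sup_{\bR}|C-\ri S|.
\end{equation}

We also need the inequality of~\cite[Theorem~2.3]{Er}, which builds on work of Hal\'asz, K\'os, and Denisov. After rescaling, it states that every sum $\varphi(t)=\sum_{j=1}^mc_j\re^{\ri\omega_jt}$ with real $\omega_j$ satisfies
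\begin{equation}\label{eq:nik}
 \|\varphi\|_{L_\infty(0,x)}\le\frac{\pi m}{2\sqrt x}\,\|\varphi\|_{L_2(0,x)}.
\end{equation}

\section{Estimates of the norming constants}\label{sec:norm}

In Sections~\ref{sec:norm}--\ref{sec:lower} we assume that $1<p\le\infty$, $\rho\in\sN_p$, and $\|\rho\|_{X_p}\le r$. We put
\[
 y=(1+r)^\theta,\qquad Y=10y,
\]
and note that $ry^{-1/p'}\le y$. For $b\in X_1$ and $\operatorname{Im}z>0$ we have
\begin{equation}\label{eq:laplace}
 \Vp\sum_k\frac{b_k}{\pi k/2-z}=2\ri\int_0^\infty f_b(t)\re^{2\ri zt}\,dt.
\end{equation}
Indeed, the $2$-periodisation of $\re^{2\ri zt}\chi_{\{t>0\}}$ has bounded variation, so its Fourier series converges boundedly and can be integrated against $f_b$.

\begin{lemma}\label{lem:prod}
We have $\sup_k|\rho_k|\le5y$, $\log M\le cy$, and
\begin{equation}\label{eq:logal}
 \Bigl|\log\al_n-\frac12\sum_{j\ne2n}\log\Bigl(1+\frac{Y^2}{(\nu_j-\la_n)^2}\Bigr)\Bigr|\le cy,
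\end{equation}
where $c$ is an absolute constant.
\end{lemma}

\begin{proof}
Since $(\nu_k)$ is non-decreasing, $\rho_k\le\rho_{k+j}+\pi j/2$ for $j\ge0$. Let $m=\lceil y\rceil$ and average this inequality with the Fej\'er weights $w_j=(m-|j-m|)/m^2$, $0\le j\le2m$. The modulus of $\sum w_j\re^{\ri\pi jt}$ has maximum $1$ and mean $1/m$. Hence H\"older's inequality gives
\[
 \rho_k\le rm^{-1/p'}+\pi m/2\le5y.
\]
The bound for $-\rho_k$ follows in the same way from $\rho_k\ge\rho_{k-j}-\pi j/2$.

Let $\operatorname{Im}z=Y$. The fractions in~\eqref{eq:prod} have modulus at most $1/2$, and the sum of their squared moduli is $O(y^2/Y)=O(y)$. By~\eqref{eq:laplace} and H\"older's inequality, their sums over the even and over the odd indices are $O(rY^{-1/p'})=O(y)$. Therefore
\begin{equation}\label{eq:line}
 \bigl|\log|S(z)|\bigr|+\bigl|\log|C(z)|\bigr|\le cy,\qquad \operatorname{Im}z=Y.
\end{equation}
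The zeros of $S$ and $C$ are real, so the canonical products give $|S(\la)|\le|S(\la+\ri Y)|$ and $|C(\la)|\le|C(\la+\ri Y)|$ for real $\la$. This bounds $M$. They also give
\[
 \frac{|(SC)(\la_n+\ri Y)|}{\dot S(\la_n)C(\la_n)}
 =Y\prod_{j\ne2n}\Bigl|1+\frac{\ri Y}{\la_n-\nu_j}\Bigr|,
\]
and~\eqref{eq:logal} follows from~\eqref{eq:line}.
\end{proof}

Put $N=N_p(r)$. The ball of $L_p$ is weak$^*$ compact, and the functionals $\rho_k$ are weak$^*$ continuous. By the definition of $N$ and shift invariance, there is therefore $h_0=h_0(p,r)>0$ such that
\begin{equation}\label{eq:h0}
 \nu_{k+N}-\nu_k\ge h_0\qquad\text{for all }k.
\end{equation}

\begin{lemma}\label{lem:alpha}
If $\rho\in\sN_p(h,r)$ and $h\le\pi/4$, then
\[
 \log\al_n\le cy\log(1/h)\qquad\text{and}\qquad \al_n\le c(p,r)\,h^{-(N-1)}.
\]
\end{lemma}

\begin{proof}
Write $J=|j-2n|$. We always have $|\nu_j-\la_n|\ge hJ$, and for $J\ge2Y$ we have $|\nu_j-\la_n|\ge\pi J/2-Y\ge J$. Since $\sum_{J\ge1}\log(1+Y^2/J^2)\le\pi Y$, the first bound follows from~\eqref{eq:logal}. By~\eqref{eq:h0}, at most $N-1$ points $\nu_j$ with $j\ne2n$ lie at distance less than $h_0/2$ from $\la_n$. Each of them contributes at most $\log(1/h)+c(p,r)$ to $\log\al_n$, and all the other points together contribute at most $c(p,r)$.
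\end{proof}

We next write $\al_n$ in a form suited to differentiation. For $j\ne0$ define sequences $\zeta_j$, and also a sequence $v$, by
\[
 \zeta_{j,k}=\frac{2(\rho_{k+j}-\rho_k)}{\pi j},\qquad v_k=\Vp\sum_{j\ne0}\zeta_{j,k}.
\]
Summing the Fourier series shows that $f_v(t)=2\ri(\operatorname{sgn}t-t)f_\rho(t)$ on $(-1,1)$. Hence
\begin{equation}\label{eq:zeta}
 \|v\|_{X_p}\le2\|\rho\|_{X_p},\qquad \|\zeta_j\|_{X_p}\le\frac{4}{\pi|j|}\|\rho\|_{X_p}.
\end{equation}
Divide the canonical product of $2S(z)C(z)$ by that of $\sin2(z-\rho_{2n})$ and let $z\to\la_n$. As in~\cite[Section~4]{H}, this gives
\begin{equation}\label{eq:alprod}
 \al_n=\Vp\prod_{j\ne0}\frac{\pi j/2}{\nu_{2n+j}-\la_n}
 =\re^{-v_{2n}}\prod_{j\ne0}\frac{\exp\zeta_{j,2n}}{1+\zeta_{j,2n}}.
\end{equation}
The last product converges absolutely and extends each $\al_n$ holomorphically to a complex neighbourhood of $\rho$. We write $\partial$ for the derivative with respect to $\rho$ in a real direction $\xi$ with $\|\xi\|_{X_p}=1$.

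\begin{lemma}\label{lem:der}
If $\rho\in\sN_p(h,r)$, then
\[
 |\partial\log\al_n|\le\frac{c(1+r)}h,\qquad
 \|\dot E(\cdot,\la_n)\|_2\le\frac{c(1+r)}h\,\|E(\cdot,\la_n)\|_2,
\]
where $c$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $\zeta_j$ for $\zeta_{j,2n}$. Separation means that $1+\zeta_j\ge2h/\pi$. By~\eqref{eq:zeta}, both
\[
 \partial\log\al_n=-\partial v_{2n}+\sum_{j\ne0}\frac{\zeta_j\,\partial\zeta_j}{1+\zeta_j}
 \qquad\text{and}\qquad
 \frac{\dot C(\la_n)}{C(\la_n)}=\sum_{j\text{ odd}}\frac{2\zeta_j}{\pi j(1+\zeta_j)}
\]
are $O((1+r)/h)$. The solution $\mathbf u=\mathbf s/C$ satisfies $u_1(0,z)=0$ and $u_2(1,z)=1$. Thus $\dot{\mathbf u}$ lies in the domain of $\sD_2$, and $(\sD_2-z)\dot{\mathbf u}=\mathbf u$. The distance from $\la_n$ to the spectrum of $\sD_2$ is at least $h$, so $\|\dot{\mathbf u}\|_2\le h^{-1}\|\mathbf u\|_2$ at $z=\la_n$. It remains to use $\dot{\mathbf s}=C\dot{\mathbf u}+(\dot C/C)\mathbf s$.
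\end{proof}

\section{Stability of the inverse spectral problem: upper bounds}\label{sec:upper}

In this section $K$ denotes various constants not exceeding $(2+r+M)^{c_p}$. By Lemma~\ref{lem:prod},
\begin{equation}\label{eq:K}
 K\le\re^{c_py},
\end{equation}
whatever the separation of the data. Let $d$ be the least integer with $d\ge\max(2,p')$.

We first single out finitely many exceptional eigenvalues. The quantities
\[
 m_k(\rho)=|\rho_k|+|v_k|+\Bigl(\sum_{j\ne0}|\zeta_{j,k}|^2\Bigr)^{1/2}
\]
are seminorms on $X_p$. By~\eqref{eq:zeta}, \eqref{eq:embed}, and Minkowski's inequality, the sequence $(m_k(\rho))$ has $\ell_d$-norm at most $6\|\rho\|_{X_p}$. Hence the set
\[
 B=\{n:\ m_{2n}(\rho)>1/10\}
\]
has at most $(60r)^d$ elements. We split~\eqref{eq:H} as $H=H^0+H^1$, where $H^0$ is the sum over $n\notin B$ and $H^1$ the sum over $n\in B$. Correspondingly, $T_x=T_x^0+T_x^1$. The set $B$ is kept fixed when $\rho$ is varied.

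\begin{lemma}\label{lem:H0}
The function $H^0\in L_p(-1,1)$ depends holomorphically on the data in the complex ball of radius $1/60$ about $\rho$. At $\rho$ itself, $\|H^0\|_p+\|\partial H^0\|_p\le K$. Moreover, $|\log\al_n|\le0.11$ for $n\notin B$, and for $g\in L_2(0,1)$,
\begin{equation}\label{eq:T0}
 \langle(I+T_1^0)g,g\rangle=\sum_{n\notin B}\al_n|\hat g(\la_n)|^2+\sum_{n\in B}|\hat g(\pi n)|^2\ge\tfrac12\|g\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator of $\{2n:n\notin B\}$. Multiplication by $\chi$ has norm at most $1+\#B$ in $X_p$. For $\tilde\rho$ in the ball we have $m_{2n}(\tilde\rho)\le1/5$ whenever $n\notin B$. Form $v$ and $\zeta_j$ from $\tilde\rho$. By~\eqref{eq:alprod}, the sequence
\[
 w=-\chi v+\sum_{j\ne0}\sum_{l\ge2}\frac{(-\chi\zeta_j)^l}{l}
\]
has entries $w_{2n}=\log\al_n$ for $n\notin B$, and its other entries vanish. Also $|w_k|\le m_k+m_k^2$ on the support of $\chi$. This is less than $1/2$ in the ball and at most $0.11$ at $\rho$.

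By Lemma~\ref{lem:power} and~\eqref{eq:zeta}, the inner sum above has norm at most $K/j^2$. So $\|w\|_{X_p}\le K$. The same lemma shows that $b=\re^w-1$ and all the powers $(\chi\tilde\rho)^l$ have norm at most $K$. Now
\[
 H^0(t)=f_b(t)+\sum_{l\ge1}\frac{(-2\ri t)^l}{l!}\,f_{(1+b)(\chi\tilde\rho)^l}(t).
\]
All these series converge uniformly in the ball. Hence $H^0$ is holomorphic and bounded by $K$ there, and Cauchy's inequality bounds $\partial H^0$.

For~\eqref{eq:T0} we use the Paley--Wiener perturbation argument. Expanding $\re^{2\ri\rho_{2n}t}$ in powers of $t$ and applying Parseval's identity, we find that
\[
 \Bigl(\sum_{n\notin B}|\hat g(\la_n)-\hat g(\pi n)|^2\Bigr)^{1/2}\le(\re^{1/5}-1)\|g\|_2 .
\]
Since $\re^{-0.11}(2-\re^{1/5})^2>1/2$, the inequality follows.
\end{proof}

It follows that $H=H^0+H^1$ is an analytic function of $\rho\in\sN_p$ with values in $L_p(-1,1)$. By~\eqref{eq:M} and Lemma~\ref{lem:conv}, the mapping $\rho\mapsto q_\rho$ is analytic with values in $L_p(0,1)$, and
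\begin{equation}\label{eq:dq}
 \partial q(x)=-(\partial H*P_x*P_x)(x).
\end{equation}
The norm of $H^1$ may be as large as $h^{-(N-1)}$. The following bound on $P_x$ is nevertheless independent of $h$.

\begin{lemma}\label{lem:key}
There is $\gamma\ge0$ with $\|\gamma\|_p\le K$ such that
\[
 |\Gamma_x(t)|\le\gamma(t)+K/x,\qquad 0<t<x\le1.
\]
In particular, the total variation of $P_x$ is at most $K$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:H0} and~\ref{lem:conv}, the Krein equation for $H^0$ has solutions $P_x^0=\delta+\Gamma_x^0$ with $|\Gamma_x^0|\le\gamma$, where $\|\gamma\|_p\le K$. Also, $(I+T_x^0)^{-1}$ has norm at most $K$ in $L_\infty(0,x)$. Fix $x$ and put $g=\Gamma_x-\Gamma_x^0$. We must show that $\|g\|_\infty\le K/x$.

Let $\sE\subset L_2(0,x)$ be the span of the functions $\re^{-2\ri\la_nt}$ and $\re^{-2\pi\ri nt}$ with $n\in B$. By~\eqref{eq:nik},
\begin{equation}\label{eq:nikE}
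 \|\varphi\|_\infty\le Kx^{-1/2}\|\varphi\|_2,\qquad\varphi\in\sE.
\end{equation}
The Riesz representation theorem therefore gives $g_*\in\sE$ with $\|g_*\|_2\le Kx^{-1/2}$ such that $\int\overline\varphi\,dP_x^0=\int\overline\varphi g_*\,dt$ for all $\varphi\in\sE$. The kernel $H^1(t-s)$ is a linear combination of products $\varphi(t)\overline{\varphi(s)}$ with $\varphi\in\sE$. Hence $H^1*P_x^0=T_x^1g_*$ on $(0,x)$.

Subtracting the two Krein equations, we get $(I+T_x)g=-T_x^1g_*$. This can be rewritten in two ways:
\[
 (I+T_x)(g+g_*)=(I+T_x^0)g_*,\qquad (I+T_x^0)g=-T_x^1(g+g_*).
\]
The operator $I+T_x$ is invertible in both $L_1$ and $L_2$, so the first identity and~\eqref{eq:M} give $\|g\|_2\le Kx^{-1/2}$. The second identity shows that $(I+T_x^0)g\in\sE$. By~\eqref{eq:nikE},
\[
 \|g\|_\infty\le K\|(I+T_x^0)g\|_\infty\le Kx^{-1/2}\|(I+T_x^0)g\|_2\le K/x. \qedhere
\]
\end{proof}

\begin{proposition}\label{pro:der}
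If $\rho\in\sN_p(h,r)$ and $\al^*=\sup_n\al_n$, then
\[
 \|\partial q\|_p\le Kh^{-1}(\al^*)^{1/p'}.
\]
\end{proposition}

\begin{proof}
Let $F^0$ and $F^1$ be the contributions of $\partial H^0$ and $\partial H^1$ to~\eqref{eq:dq}.

By Lemma~\ref{lem:key}, $|P_x|\le\delta+\gamma+K\omega_x$, where $\omega_x=x^{-1}\chi_{(0,x)}$. For $\psi\ge0$, both $(\psi*\omega_x)(x)$ and $(\psi*\omega_x*\omega_x)(x)$ are at most $x^{-1}\int_{-x}^x\psi$. The inequalities of Young and Hardy now give $\|F^0\|_p\le K\|\partial H^0\|_p\le K$.

If $\eta(t)=\re^{-2\ri\la t}$, then $(\eta*P_x*P_x)(x)=E(x,\la)^2$. So $F^1$ has the familiar expression through squared eigenfunctions:
\[
 F^1(x)=-\sum_{n\in B}\al_n\Bigl[(\partial\log\al_n)E(x,\la_n)^2+2\xi_{2n}E(x,\la_n)\dot E(x,\la_n)\Bigr].
\]
Since $\al_n\|E(\cdot,\la_n)\|_2^2=1$, Lemma~\ref{lem:der} gives $\|F^1\|_1\le K/h$. For real $\la$, both $|E(x,\la)|$ and $|\dot E(x,\la)|$ are bounded by the total variation of $P_x$, so $\|F^1\|_\infty\le K\al^*/h$. It remains to use $\|F^1\|_p\le\|F^1\|_1^{1/p}\|F^1\|_\infty^{1/p'}$ and $\al^*\ge1$.
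\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
The set $\sN_p(h,r)$ is convex, so we may integrate the bound of Proposition~\ref{pro:der} along segments. Together with~\eqref{eq:K} and Lemma~\ref{lem:alpha}, this gives, for $h\le\pi/4$,
\begin{equation}\label{eq:upper}
 \Lambda_p(h,r)\le c(p,r)\,h^{-1-(N-1)/p'},\qquad
 \log\Lambda_p(h,r)\le c_py\log(1/h).
\end{equation}
Finiteness for larger $h$ follows because $\Lambda_p(h,r)$ is non-increasing in $h$. If $N=1$, then by~\eqref{eq:h0} all data in the ball are $h_0$-separated, and $\Lambda_p(h,r)$ is bounded independently of $h$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:lower}

A large norming constant forces a large potential. Indeed, \eqref{eq:E} and H\"older's inequality give
\[
 |E(x,\la)|\ge\exp\Bigl(-\int_0^x|q|\Bigr)\ge\re^{-1}\qquad\text{for }x\le(1+\|q\|_p)^{-p'}.
\]
Integrating $|E(x,\la_n)|^2$ over this interval, we obtain
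\begin{equation}\label{eq:qlow}
 1+\|q\|_p\ge\re^{-2}\al_n^{1/p'}.
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
(i) By injectivity, $\Lambda_p(h,r)\ge\Lambda_p(\pi/4,r)>0$. It thus suffices to consider $N\ge2$ and small $h$. Put $\beta=(N-1)/p'>0$; the constants below depend on $p$ and $r$.

Let $\bar\rho$ be a sequence as in the definition of $N_p(r)$. For $0<t\le1$, the data $(1-t)\bar\rho$ lie in $\sN_p$, have norm at most $r$, and have gaps at least $\pi t/2$. Let $q^t$ be the corresponding potential, so that $q^1=0$. The points $\nu_1,\dots,\nu_N$ of these data form a progression with step $\pi t/2$ that contains $\la_1$. By~\eqref{eq:logal}, $\al_1\ge ct^{-(N-1)}$. From~\eqref{eq:qlow}, and from~\eqref{eq:upper} integrated in $t$, we get
\[
 c_1t^{-\beta}-1\le\|q^t\|_p\le c_2t^{-\beta}.
\]
Fix $\kappa>1$ with $c_2\kappa^{-\beta}\le c_1/2$. For $h\le1/\kappa$, the data of $q^h$ and $q^{\kappa h}$ lie in $\sN_p(h,r)$, at distance at most $\kappa hr$ from each other. Hence
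\[
 \kappa hr\,\Lambda_p(h,r)\ge\|q^h-q^{\kappa h}\|_p\ge\tfrac12c_1h^{-\beta}-1,
\]
which is the required bound.

(ii) Let $\rho_k=-(\pi/2-h)k$ for $|k|\le n$ and $\rho_k=0$ otherwise. These data are $h$-separated, and~\eqref{eq:alprod} gives $\al_0=(\pi/(2h))^{2n}$. Summation by parts shows that $|f_\rho(t)|\le c\min(n^2,n/|t|)$ on $(-1,1)$, so
\[
 \|\rho\|_{X_p}\le c_pn^{2-1/p}=c_pn^{1/\theta}.
\]
For large $r$ we can therefore choose $n\asymp r^\theta$ with $\rho\in\sN_p(h,r)$. Comparing $\rho$ with $0$ and using~\eqref{eq:qlow}, we get
\[
 1+r\Lambda_p(h,r)\ge\re^{-2}h^{-2n/p'}.
\]
Since $\log(1/h)\ge\log(4/\pi)>0$, this proves the claim for $r\ge r_0(p)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
If $\nu_1=\dots=\nu_N=\nu$, then
\[
 \|\rho\|_{\ell_2}^2\ge\sum_{k=1}^N\Bigl(\nu-\frac{\pi k}2\Bigr)^2\ge\frac{\pi^2N(N^2-1)}{48}.
\]
Equality holds when $\nu=\pi(N+1)/4$ and the remaining $\rho_k$ vanish, and in that case $(\nu_k)$ is non-decreasing. This determines $N_2(r)$, and Theorem~\ref{thm:main}(i) applies.
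\end{proof}

\section{Reconstruction from the other endpoint}\label{sec:away}

Put $\check q(x)=-\overline{q(1-x)}$. If $E$ solves the differential equation in~\eqref{eq:E}, then $\overline{E(1-x,\la)}$ solves it with $\check q$ in place of $q$. Hence $\sD_1(\check q)$ has the eigenvalues $\la_n$ and the norming constants
\[
 \tau_n=\al_nC(\la_n)^2=\frac{C(\la_n)}{\dot S(\la_n)}=\frac1{\al_n\dot S(\la_n)^2}.
\]
Let $\check H$ and $\check T_x$ be the function~\eqref{eq:H} and the convolution operator for $\check q$. Note that $\check H(-t)=\overline{\check H(t)}$. The classical exponential representation of the Weyl function $C/S$ shows that $\check H$, unlike $H$, is not affected by collisions.

\begin{lemma}\label{lem:checkH}
Let $\rho\in\sN_1$, and define a function $a$, vanishing for $t<0$, by
\[
 a(t)=\sum_{l\ge1}\frac{(-2\ri)^lt^{l-1}}{l!}\,f_{\rho^l}(t+1),\qquad t>0.
\]
Then $2\check H=\sum_{j\ge1}a^{*j}/j!$ on $(0,1)$. Consequently, for $1\le p\le\infty$, the mapping $\sN_p\ni\rho\mapsto\check H\in L_p(-1,1)$ is analytic, and both it and its derivative are bounded on bounded sets.
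\end{lemma}

\begin{proof}
Let $\operatorname{Im}z$ be large. By~\eqref{eq:prod}, $C(z)/S(z)=\re^{U(z)}\cot z$, where
\[
 U(z)=\sum_{l\ge1}\frac{(-1)^l}l\,\Vp\sum_k\frac{(-1)^k\rho_k^l}{(\pi k/2-z)^l}
 =\int_0^\infty a(t)\re^{2\ri zt}\,dt .
\]
The second equality comes from~\eqref{eq:laplace} and its derivatives in $z$. Since $\ri\cot z=1+2\sum_{n\ge1}\re^{2\ri nz}$, we conclude that
\[
 \ri C(z)/S(z)-\ri\cot z=\int_0^\infty b(t)\re^{2\ri zt}\,dt,
\]
where $b$ equals $\sum_{j\ge1}a^{*j}/j!$ on $(0,1)$.

On the other hand, $-C/S$ is a meromorphic Herglotz function, and $C/S$ has residue $\tau_n$ at $\la_n$. Differentiating its partial fraction expansion three times, we get
\[
 \frac{d^3}{dz^3}\Bigl(\frac{\ri C(z)}{S(z)}-\ri\cot z\Bigr)
 =2\sum_n\int_0^\infty(2\ri t)^3\bigl(\tau_n\re^{-2\ri\la_nt}-\re^{-2\pi\ri nt}\bigr)\re^{2\ri zt}\,dt.
\]
The series $\sum_nt^3(\tau_n\re^{-2\ri\la_nt}-\re^{-2\pi\ri nt})\chi_{\{t>0\}}$ converges in the space of tempered distributions, because the $\tau_n$ are bounded. Uniqueness for the Laplace transform now gives $b=2\check H$ on $(0,1)$.

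Finally, $\|\rho^l\|_{X_p}\le\|\rho\|_{X_p}^l$. So the two series define an entire mapping from $X_p$ to $L_p(0,1)$ that is bounded on bounded sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:away}]
All constants in this proof depend only on $p$, $r$, and $\eps$. We claim that $I+\check T_{1-\eps}\ge c$ for every $\rho\in\sN_p$ with $\|\rho\|_{X_p}\le r$.

Take $B$ as in Section~\ref{sec:upper}, and let $g\in L_2(0,1-\eps)$. Bernstein's inequality gives $|\dot S|\le M$ on $\bR$, and $\al_n\le2$ for $n\notin B$. Therefore
\[
 \langle(I+\check T_{1-\eps})g,g\rangle=\sum_n\tau_n|\hat g(\la_n)|^2\ge\frac1{2M^2}\sum_{n\notin B}|\hat g(\la_n)|^2 .
\]
It remains to prove a uniform frame bound of Duffin--Schaeffer type~\cite{DS} for the last sum. Put $\kappa=\eps/(1+\#B)$ and
\[
 \Theta(\la)=\prod_{n\in B}\Bigl(1-\frac1\kappa\int_0^\kappa\re^{2\ri(\la-\pi n)t}\,dt\Bigr).
\]
Then $\Theta\hat g=\hat g_1$ for some $g_1\in L_2(0,1)$, and $\hat g_1(\pi n)=0$ for $n\in B$. Since $|\Theta|\le2^{\#B}$ on $\bR$, inequality~\eqref{eq:T0} for $g_1$ gives
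\[
 \|g_1\|_2^2\le4^{1+\#B}\sum_{n\notin B}|\hat g(\la_n)|^2.
\]
Outside the intervals of length $1/(1+\#B)$ centred at the points $\pi n$, $n\in B$, we have $|\Theta|\ge c$. These intervals contribute at most $\|g\|_2^2$ to $\int_\bR|\hat g|^2=\pi\|g\|_2^2$. Hence $\|g_1\|_2\ge c\|g\|_2$. As $M$ and $\#B$ are bounded in terms of $p$ and $r$, the claim follows.

Lemmas~\ref{lem:checkH} and~\ref{lem:conv}, with $x_0=1-\eps$, now give $\|\partial\check q\|_{L_p(0,1-\eps)}\le c$. Integrating along the segment from $\rho$ to $\tilde\rho$ completes the proof.
\end{proof}

\section{The case of integrable potentials}\label{sec:one}

Let $A$ be the unital Banach algebra of sequences $\bigl(\int\re^{2\pi\ri nt}\,d\omega(t)\bigr)_{n\in\bZ}$, where $\omega$ is a complex measure on $\bR/\bZ$, normed by the total variation of $\omega$. If $\|\rho\|_{X_1}\le r$, then $(\rho_{2n})$ and $(\rho_{2n+1})$ have norm at most $r$ in $A$. We show that the potential controls the reciprocal gaps in this norm, and not only in the supremum norm.

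\begin{lemma}\label{lem:gaps}
If $\rho\in\sN_1$ and $\|\rho\|_{X_1}\le r$, then
\[
 \bigl\|\bigl((\mu_n-\la_n)^{-1}\bigr)\bigr\|_A\le\exp\bigl(2\|q_\rho\|_1+2r+\pi/2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mathbf c=(c_1,c_2)^{\mathrm t}$ solve $\ell_Q\mathbf c=z\mathbf c$ with $\mathbf c(0,z)=(1,0)^{\mathrm t}$. Successive approximations in the differential equation~\eqref{eq:E} show that each of $c_1(1,z)$, $C(z)$, and $\dot C(z)$ has the form
\[
 F(z)=\int_{[-1,1]}\re^{\ri zt}\,d\omega(t),\qquad \|\omega\|\le\re^{\|q_\rho\|_1}.
\]
For such an $F$ and for $b\in A$, the expansion
\[
 (-1)^nF(\pi n+b_n)=\sum_{l\ge0}\frac{(\ri b_n)^l}{l!}\int t^l\re^{\ri\pi n(t+1)}\,d\omega(t)
\]
shows that this sequence has norm at most $\|\omega\|\re^{\|b\|_A}$ in $A$.

The Wronskian identity gives $c_1(1,\la_n)C(\la_n)=1$. Since $C(\mu_n)=0$, it follows that
\[
 \frac1{\mu_n-\la_n}=-c_1(1,\la_n)\int_0^1\dot C\bigl((1-s)\la_n+s\mu_n\bigr)\,ds.
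\]
We apply the preceding bound to the two factors, with $b_n=\rho_{2n}$ and with $b_n=(1-s)\rho_{2n}+s(\rho_{2n+1}+\pi/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Choose $m$ with $\frac\pi2(1-2^{-m})\ge h$. Let $L\in\bN$ be arbitrary and take $\sigma$ from Lemma~\ref{lem:WP}. The properties listed there are invariant under $L_1$-normalised dilations, so we may assume that $\sigma$ is supported in $|t|<1/(2L^2)$. Put
\[
 \rho_k=\frac\pi4(-1)^k\hat\sigma(\pi k/2).
\]
This sequence is real, $\|\rho\|_{X_1}\le\pi/4$, and $|\rho_k|\le2^{-m}\pi/4$. Hence $\rho\in\sN_1(h,\pi/4)$. Moreover,
\[
 \mu_n-\la_n=\frac\pi2(1-G_n),\qquad
 G_n=\int\frac{1+\re^{\ri\pi t}}2\,\sigma(t)\re^{2\pi\ri nt}\,dt.
\]
Both $G$ and $G^0=(\hat\sigma(\pi n))$ have norm at most $1$ in $A$, and $\|G-G^0\|_A\le L^{-2}$. The convolution powers $\sigma^{*l}$ with $l\le L$ are supported in $(-\frac12,\frac12)$. Therefore
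\[
 \Bigl\|\sum_{l=1}^LG^l\Bigr\|_A\ge\Bigl\|\sum_{l=1}^L\sigma^{*l}\Bigr\|_1-1\ge\frac L2-1.
\]
On the other hand, $\sum_{l=1}^LG^l=(1-G)^{-1}(G-G^{L+1})$. Lemma~\ref{lem:gaps} then gives
\[
 \frac L2-1\le2\|(1-G)^{-1}\|_A\le\pi\exp\bigl(2\|q_\rho\|_1+\pi\bigr).
\]
As $L$ is arbitrary, $\|q_\rho\|_1$ is unbounded on $\sN_1(h,\pi/4)$. A uniformly continuous mapping of a bounded convex set is bounded, so uniform continuity fails as well.

Now let $\|\rho\|_{X_1}\le1/4$. Since $\rho$ is real, each $|f_{\rho^l}|$ is even, and the function $a$ of Lemma~\ref{lem:checkH} satisfies $\|a\|_{L_1(0,1)}\le\re^{1/2}-1$. Hence
\[
 \|\check H\|_{L_1(-1,1)}\le\exp(\re^{1/2}-1)-1<0.92.
\]
By Lemmas~\ref{lem:checkH} and~\ref{lem:conv}, $\|\partial\check q\|_1$ is bounded by an absolute constant. This proves the last assertion.
\end{proof}

\appendix

\section{Truncated convolution equations}

Let $1\le p\le\infty$, $H\in L_p(-1,1)$, and $0<x_0\le1$, and let $T_x$ be convolution with $H$ on $(0,x)$. We call a non-negative $\gamma_0\in L_p(-1,1)$ a \emph{majorant} if, for every $x\le x_0$, the operator $I+T_x$ is invertible in $L_1(0,x)$ and $(I+T_x)^{-1}-I$ has a kernel bounded in modulus by $\gamma_0(t-s)$. In that case $(I+T_x)^{-1}$ has norm at most $1+\|\gamma_0\|_1$ in $L_\infty(0,x)$.

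\begin{lemma}\label{lem:conv}
{\rm(a)} If $p>1$ and $I+T_{x_0}\ge\eps>0$ in $L_2(0,x_0)$, then there is a majorant with $\|\gamma_0\|_p\le(2+\|H\|_p+1/\eps)^{c_p}$. If $\|H\|_1<1$, then $\sum_{j\ge1}|H|^{*j}$, restricted to $(-1,1)$, is a majorant.

{\rm(b)} Suppose that a majorant exists. Then~\eqref{eq:krein} has a unique solution for $x\le x_0$, and $|\Gamma_x|\le(\delta+\gamma_0)*|H|$. The function $\sQ(H)(x)=-(H*P_x)(x)$ belongs to $L_p(0,x_0)$ and is holomorphic in a neighbourhood of $H$ in $L_p(-1,1)$. Its derivative in a direction $\eta$ is $-(\eta*P_x*P_x)(x)$.
\end{lemma}

\begin{proof}
(a) The second statement follows from the Neumann series. For the first, take an integer $d\ge p'$. Since $2d/(2d-1)\le p$, Young's inequality gives $|H|^{*d}\in L_2$, with norm at most $(2\|H\|_p)^d$. In $L_2(0,x)$ we have
\[
 (I+T_x)^{-1}=\sum_{j=0}^{2d-1}(-T_x)^j+T_x^d(I+T_x)^{-1}T_x^d .
\]
For $j\ge1$, the kernel of $T_x^j$ is dominated by $|H|^{*j}(t-s)$. The last operator maps $L_1$ to $L_\infty$ with norm at most $(2\|H\|_p)^{2d}/\eps$, so its kernel is bounded by this number. The right-hand side is thus bounded in $L_1$, and by density it inverts $I+T_x$ there.

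(b) Put $R_x=(I+T_x)^{-1}$. Then $\Gamma_x=-R_xH$, which gives the bound on $\Gamma_x$. Let $T_x[\eta]$ denote convolution with $\eta$ on $(0,x)$. For small $\eta$, the solution corresponding to $H+\eta$ is
\[
 -\sum_{j\ge0}\bigl(-R_xT_x[\eta]\bigr)^jR_x(H+\eta).
\]
The $j$-th term is dominated by
\[
 \bigl((\delta+\gamma_0)*|\eta|\bigr)^{*j}*(\delta+\gamma_0)*|H+\eta|.
\]
This function does not depend on $x$, and its $L_p$-norm decays geometrically in $j$. Substituting the series into the definition of $\sQ$, we represent $\sQ(H+\eta)$ by a uniformly convergent series of continuous polynomials in $\eta$. Hence $\sQ$ is holomorphic.

The derivative of $\Gamma_x$ is $-R_x(\eta*P_x)$. The operator $T_x$, and hence also $R_x$, is symmetric for the bilinear form $[g,\tilde g]=\int_0^xg(x-s)\tilde g(s)\,ds$. So the derivative of $\sQ$ is
\[
 -(\eta*P_x)(x)+[H,R_x(\eta*P_x)]=-(\eta*P_x)(x)-[\Gamma_x,\eta*P_x],
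\]
which equals $-(\eta*P_x*P_x)(x)$.
\end{proof}

\section{Banach algebras}

By Young's inequality, $X_p$ is a Banach algebra under pointwise multiplication. If $p>1$ and $d\ge\max(2,p')$ is an integer, the Hausdorff--Young inequality gives
\begin{equation}\label{eq:embed}
 \|b\|_{\ell_d}\le\|b\|_{X_p}\le\|b\|_{\ell_1}.
\end{equation}
So high powers of an element are summable, a device familiar from norm-controlled inversion~\cite{Ni}.

\begin{lemma}\label{lem:power}
Let $p>1$, $b\in X_p$, and $\sup_k|b_k|\le1/2$. Then
\[
 \sum_{l\ge2}\|b^l\|_{X_p}\le d\,\|b\|_{X_p}^2\bigl(1+\|b\|_{X_p}\bigr)^{d-2}.
\]
\end{lemma}

\begin{proof}
For $l<d$ we use $\|b^l\|_{X_p}\le\|b\|_{X_p}^l$. For $l\ge d$, \eqref{eq:embed} gives
\[
 \|b^l\|_{X_p}\le\|b^l\|_{\ell_1}\le2^{d-l}\|b\|_{X_p}^d. \qedhere
\]
\end{proof}

Nothing of this kind holds for $p=1$. The next lemma is a finite form of the Wiener--Pitt phenomenon~\cite{WP}. Its proof uses the classical idea of measures on independent sets.

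\begin{lemma}\label{lem:WP}
For all $m,L\in\bN$ there is a real, even, compactly supported $\sigma\in L_1(\bR)$ such that
\[
 \|\sigma\|_1\le1,\qquad \sup_\bR|\hat\sigma|\le2^{-m},\qquad \Bigl\|\sum_{l=1}^L\sigma^{*l}\Bigr\|_1\ge\frac L2 .
\]
\end{lemma}

\begin{proof}
Take rationally independent real numbers $t_1,\dots,t_J$, and let $\omega_0$ be the uniform probability measure on the points $\pm t_j$. The measure
\[
 \omega=\bigl(\tfrac12(\delta-\omega_0*\omega_0)\bigr)^{*m}
\]
is real and even, $\|\omega\|\le1$, and $0\le\hat\omega\le2^{-m}$.

On the group generated by the $t_j$, define $\psi(\sum n_jt_j)=\ri^{\sum|n_j|}$. Among $n$ independent samples from $\omega_0$, the indices $j$ are all distinct with probability at least $1-n^2/J$, and in that case $\psi$ takes the value $\ri^n$ at their sum. Hence $\int\psi\,d\omega_0^{*n}\to\ri^n$ as $J\to\infty$. It follows that, for every $l$,
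\[
 \int\psi\,d\omega^{*l}\to\bigl(\tfrac12(1-\ri^2)\bigr)^{ml}=1.
\]
Fix $J$ so that $\bigl|\sum_{l=1}^L\int\psi\,d\omega^{*l}\bigr|\ge L/2$.

The measures $\omega^{*l}$ with $l\le L$ have finitely many atoms in all. Choose $\eps>0$ so small that the $L\eps$-neighbourhoods of these atoms are disjoint. Let $\tilde\psi$ be constant on each neighbourhood, equal there to the value of $\psi$ at its centre, and zero elsewhere. Put $\sigma=\omega*\phi$, where $\phi$ is an even probability density supported in $(-\eps,\eps)$. Then $\int\tilde\psi\,\sigma^{*l}\,dt=\int\psi\,d\omega^{*l}$ for $l\le L$. Since $|\tilde\psi|\le1$, the lemma follows.
\end{proof}

\end{document}
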